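\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{Gauss}{Gaussian Lemma}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\def\mysection#1{\par\medskip\noindent{\bf #1.}\par\nobreak\medskip}
\def\S{{\mathcal S}}
\def\real{{\mathbb R}}
\def\Re{\operatorname{Re}}
\allowdisplaybreaks
\begin{document}

\title[Pitt's inequality and the Gaussian kernel]
{Pitt's inequality and the Gaussian kernel:\\
a short proof of the sharp error estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beckner's error estimate for Pitt's inequality is proved for the full range
of parameters by writing every power of $|x|$ as an average of Gaussians.
The argument expands one square and applies the Cauchy-Schwarz inequality
once. All constants come from one Euler integral, and no principal values,
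distributions or approximation arguments are needed.
The difference between the two sides is also computed exactly.
\end{abstract}
\maketitle

Pitt's inequality expresses the uncertainty principle as a bound for a
weighted $L^2$ norm by a power of the Laplacian. Its sharp constant is not
attained, and Beckner \cite{B12} measured the loss by a weighted Besov norm.
He combined two sharp results: the ground state representation of Frank,
Lieb and Seiringer \cite{FLS}, which rests on the Aronszajn-Smith formula
\cite{AS} and on evaluating the fractional Laplacian of a singular power,
and the Stein-Weiss inequality with its best constant \cite{B08}.
The aim of this note is to obtain the estimate directly, assuming none of
these. Once the weights are written as averages of Gaussians, convolution
with a Gaussian becomes translation on the half-line, and the two identities
that the weights must satisfy become exercises in one variable. This way of
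writing weights is taken from Bogdan, Dyda and Kim \cite{BDK}. The
simplification is to integrate an elementary identity over all Gaussian
scales, where they take a limit along the stable semigroup. Beyond the
gamma and beta integrals, the tools are Fubini's theorem, Fourier inversion
and Plancherel's theorem. The lemma on the weights is proved in the appendix.

\mysection{1. Pitt's inequality}

The result to be proved is Theorem~1 of \cite{B12}. The Fourier transform is
$\hat f(\xi)=\int e^{2\pi i\xi x}f(x)\,dx$, so that $(-\Delta/4\pi^2)^s$
has multiplier $|\xi|^{2s}$. Functions may be complex-valued, $n\ge1$, and
integrals without limits are over $\real^n$ or $\real^n\times\real^n$.

\begin{thm}[Beckner]\label{main}
Let $0<\beta<2$, $\beta\le\alpha<n$ and $f\in\S(\real^n)$. Put
$g=|x|^{(n-\beta)/2}(-\Delta/4\pi^2)^{(\alpha-\beta)/4}f$. Then
\begin{equation}\label{eq:main}
\begin{split}
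C_\alpha\int|\xi|^\alpha|\hat f|^2\,d\xi
&\ge\int|x|^{-\alpha}|f|^2\,dx\\
&\qquad+\frac{C_\alpha}{D_\beta}\iint
\frac{|g(x)-g(y)|^2}{|x-y|^{n+\beta}}\,
|x|^{-(n-\beta)/2}|y|^{-(n-\beta)/2}\,dx\,dy
\end{split}
\end{equation}
where
$$C_\alpha=\pi^\alpha\left[\frac{\Gamma(\frac{n-\alpha}4)}
{\Gamma(\frac{n+\alpha}4)}\right]^2,\qquad
D_\beta=\frac4\beta\,\pi^{\frac n2+\beta}\,
\frac{\Gamma(1-\frac\beta2)}{\Gamma(\frac{n+\beta}2)}\ .$$
Equality holds when $\alpha=\beta$.
\end{thm}

The kernels and constants in this statement have a common origin. Let
$$p_t(x)=(\pi/t)^{n/2}e^{-\pi^2|x|^2/t},\qquad
\hat p_t(\xi)=e^{-t|\xi|^2},\qquad p_t*p_r=p_{t+r}\ .$$
The substitution $t\mapsto\pi^2|x|^2/t$ in Euler's integral gives, for every
real $a<n/2$ and $x\ne0$,
\begin{equation}\label{eq:euler}
\int_0^\infty p_t(x)\,t^{a-1}\,dt
=\pi^{2a-\frac n2}\,\Gamma\Big(\frac n2-a\Big)\,|x|^{2a-n}\ .
\end{equation}
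For $0<a<n/2$ define the Riesz kernel $K_a$, and on $(0,\infty)$ define a
measure $\nu$, by
$$K_a=\frac1{\Gamma(a)}\int_0^\infty p_t\,t^{a-1}\,dt\ ,\qquad
d\nu=\frac{\beta/2}{\Gamma(1-\beta/2)}\ t^{-1-\beta/2}\,dt\ .$$
An integration by parts, and \eqref{eq:euler} with $a=-\beta/2$, give
respectively
\begin{equation}\label{eq:nu}
\int_0^\infty\big(1-e^{-t|\xi|^2}\big)\,d\nu=|\xi|^\beta\ ,\qquad
\frac12\int_0^\infty p_t(x)\,d\nu=D_\beta^{-1}\,|x|^{-n-\beta}\ .
\end{equation}
For $0<\gamma<n$, taking $a=(n\pm\gamma)/4$ in \eqref{eq:euler} gives the
weights
\begin{equation}\label{eq:weights}
w_\gamma:=K_{(n+\gamma)/4}=C_\gamma^{1/2}\,|x|^{-(n-\gamma)/2}\ ,\qquad
v_\gamma:=K_{(n-\gamma)/4}=C_\gamma^{-1/2}\,|x|^{-(n+\gamma)/2}\ .
\end{equation}
In particular $v_\gamma/w_\gamma=C_\gamma^{-1}|x|^{-\gamma}$. No further
calculation of constants will be needed, only the rules for raising and
lowering the index of $K_a$.

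\begin{Gauss}
Let $0<a<n/2$ and $x\ne0$.

{\rm(i)} If $s>0$ and $a+s<n/2$, then $K_s*K_a=K_{a+s}$.

{\rm(ii)} If $a>\beta/2$, then for some $A=A(a,\beta)<\infty$
$$\int_0^\infty(K_a-p_t*K_a)\,d\nu=K_{a-\beta/2}\ ,\qquad
\int_0^\infty|K_a-p_t*K_a|\,d\nu\le A\,K_{a-\beta/2}\ .$$
\end{Gauss}

\begin{proof}[Proof of Theorem~\ref{main}]
Set $s=(\alpha-\beta)/4$ and $h=(-\Delta/4\pi^2)^sf$. Since
$\hat h=|\xi|^{2s}\hat f$ lies in $L^1\cap L^2$, the function $h$ is bounded
and square integrable. As $\beta<n$, the quantity
$$J=\int u\,v_\beta\,dx=C_\beta^{-1}\int|x|^{-\beta}|h|^2\,dx\ ,
\qquad\text{where } u=|h|^2/w_\beta\ ,$$
is finite. Denote the double integral in \eqref{eq:main} by $R$. It suffices
to show that
\begin{equation}\label{eq:two}
\int|\xi|^\alpha|\hat f|^2\,d\xi-\frac R{D_\beta}\ =\ J\ \ge\
C_\alpha^{-1}\int|x|^{-\alpha}|f|^2\,dx\ .
\end{equation}

\smallskip
\emph{The identity.} Expand the square that appears in $R$:
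\begin{align*}
Q(x,y)&:=|g(x)-g(y)|^2\,|x|^{-(n-\beta)/2}|y|^{-(n-\beta)/2}\\
&\phantom{:}=u(x)w_\beta(y)+u(y)w_\beta(x)-2\Re h(x)\overline{h(y)}\ .
\end{align*}
Integrate against $\frac12p_t(x-y)$. The first two terms are non-negative
and the last is absolutely integrable. By Plancherel's theorem and
$\int uw_\beta\,dx=\int|\hat h|^2\,d\xi$,
\begin{align*}
\frac12\iint Q(x,y)\,p_t(x-y)\,dx\,dy
&=\int u\,(p_t*w_\beta)\,dx-\int e^{-t|\xi|^2}|\hat h|^2\,d\xi\\
&=\int\big(1-e^{-t|\xi|^2}\big)|\hat h|^2\,d\xi
-\int u\,(w_\beta-p_t*w_\beta)\,dx\ .
\end{align*}
Now integrate with respect to $\nu$. By \eqref{eq:nu} and positivity, the
left side gives $R/D_\beta$, and the first term in the last line gives
$\int|\xi|^\beta|\hat h|^2\,d\xi=\int|\xi|^\alpha|\hat f|^2\,d\xi$.
Part (ii) of the lemma applies with $a=(n+\beta)/4$ because $\beta<n$, and
then $K_a=w_\beta$ and $K_{a-\beta/2}=v_\beta$. So the integrand
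$u\,(w_\beta-p_t*w_\beta)$ has norm at most $AJ$ in $L^1(dx\,d\nu)$, and its
integral is $\int uv_\beta\,dx=J$. This is the identity in \eqref{eq:two}.

\smallskip
\emph{The inequality.} If $\alpha=\beta$, then $h=f$ and equality holds.
Otherwise $0<s<n/4$, so $K_s\in L^1+L^2$ and $K_s*|h|$ is bounded. This fact
and $|\xi|^{-2s}\hat h=\hat f\in L^1$ justify Fubini's theorem in
$$(K_s*h)(x)=\int_0^\infty\frac{t^{s-1}}{\Gamma(s)}
\int e^{-2\pi i\xi x}e^{-t|\xi|^2}\hat h\,d\xi\,dt
=\int e^{-2\pi i\xi x}|\xi|^{-2s}\hat h\,d\xi=f(x)\ .$$
Part (i) of the lemma gives $K_s*w_\beta=w_\alpha$ and
$K_s*v_\alpha=v_\beta$. Since $|h|=\sqrt{w_\beta u}$, the Cauchy-Schwarz
inequality yields
\begin{equation}\label{eq:CS}
|f|^2=|K_s*h|^2\le(K_s*w_\beta)(K_s*u)=w_\alpha\,(K_s*u)\ .
\end{equation}
Multiply by $v_\alpha/w_\alpha=C_\alpha^{-1}|x|^{-\alpha}$ and integrate:
\begin{equation}\label{eq:last}
C_\alpha^{-1}\int|x|^{-\alpha}|f|^2\,dx\le\int v_\alpha\,(K_s*u)\,dx
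=\int(K_s*v_\alpha)\,u\,dx=J\ .
\end{equation}
This proves \eqref{eq:two}, and with it the theorem.
\end{proof}

\mysection{2. Exact error and sharpness}

The only inequality used above is \eqref{eq:CS}. Keeping the square that it
discards gives the exact error, in the notation of the preceding proof.

\begin{thm}\label{exact}
For $f\in\S(\real^n)$ and $0<\beta<2$, $\beta<\alpha<n$, the left side of
\eqref{eq:main} exceeds the right side by
\begin{equation}\label{eq:exact}
C_\alpha\iint\left|\frac{f(x)}{w_\alpha(x)}-\frac{h(y)}{w_\beta(y)}\right|^2
v_\alpha(x)\,K_s(x-y)\,w_\beta(y)\,dx\,dy\ .
\end{equation}
\end{thm}

\begin{proof}
Expanding the square and using $K_s*h=f$ and $K_s*w_\beta=w_\alpha$,
$$\int\left|\frac{f(x)}{w_\alpha(x)}-\frac{h(y)}{w_\beta(y)}\right|^2
K_s(x-y)\,w_\beta(y)\,dy=(K_s*u)(x)-\frac{|f(x)|^2}{w_\alpha(x)}\ .$$
As in \eqref{eq:last}, the integral of the right side against $v_\alpha$ is
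$J-C_\alpha^{-1}\int|x|^{-\alpha}|f|^2\,dx$. Now apply the identity in
\eqref{eq:two}.
\end{proof}

\begin{cor}
Inequality \eqref{eq:main} is strict when $\alpha>\beta$ and $f\ne0$.
For no admissible $\alpha,\beta$ can the coefficient $C_\alpha/D_\beta$ be
increased.
\end{cor}

\begin{proof}
If \eqref{eq:exact} vanishes, then $h$ is a constant multiple of $w_\beta$.
Since $h$ is bounded and $w_\beta$ is not, $h=0$ and so $f=0$.
For the second assertion take $f=e^{2\pi iNx_1}\varphi$ with
$0\ne\hat\varphi\in C_c^\infty$. As $N\to\infty$,
$$\int|\xi|^\alpha|\hat f|^2\,d\xi\sim N^\alpha\|\varphi\|_2^2\ ,\qquad
J\le c\,\big(\|\hat h\|_1^2+\|\hat h\|_2^2\big)=O(N^{\alpha-\beta})\ .$$
By \eqref{eq:two}, the ratio of $R/D_\beta$ to
$\int|\xi|^\alpha|\hat f|^2\,d\xi$ tends to $1$.
\end{proof}

\begin{remarks}
That $C_\alpha$ is the best constant in Pitt's inequality is due to Herbst
\cite{H}, Beckner \cite{B95} and Yafaev \cite{Y}; this fact is not used
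here. The passage through the quantity $J$ in \eqref{eq:two} is Beckner's
\cite{B12}. The identity there is the Frank-Lieb-Seiringer formula for $h$,
and the inequality is a case of the sharp Stein-Weiss inequality.
Steps \eqref{eq:CS} and \eqref{eq:last} are the classical Schur test, whose
use for such bounds is credited in \cite{B12} to Kovalenko, Perelmuter and
Semenov \cite{KPS}. Moroz and Van Schaftingen \cite{MVS} derived Herbst's
constant from the composition rule (i), and their Theorems A$'$ and C$'$
are exact remainder formulas of the same kind as Theorem~\ref{exact}.

The work saved is mainly in the identity, where the singularities of the
kernel and of the ground state have to be handled together.
In \cite{FLS} the ground state is cut off and its exponent is approached by
a limit. Frank and Seiringer \cite{FS} regularize the kernel. In \cite{B12}
a hypersingular integral on $\real^n$ is evaluated with Green's theorem and
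distributions. In \cite{MVS} the ground state is mollified, its Fourier
transform is taken as a distribution, and a density argument follows.
The closest proof is that of Bogdan, Dyda and Kim
\cite[Theorem 2 and Proposition 5]{BDK}. Both the identity at fixed $t$ and
the translation formula \eqref{eq:shift} below occur there for a general
semigroup. They apply these to the stable semigroup, divide by $t$ and let
$t\to0$, which requires the stable subordinator together with an upper bound
and small-time asymptotics for the stable density. Integrating the Gaussian
identity against $\nu$ removes the limit and all of these inputs. It also
applies at once to $h$, which in general is not a Schwartz function.

The formulas \eqref{eq:euler} and \eqref{eq:nu} are classical, and part (i)
of the lemma is M.~Riesz's composition rule (see \cite[Chapter V]{S}).
Roncal and Thangavelu \cite[Appendix]{RT} used the heat semigroup to obtain
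the kernel of the fractional Laplacian in their account of the proof in
\cite{FLS}. Quotients of Riesz kernels serve as Hardy weights on lattices in
work of Ciaurri and Roncal \cite{CR}, Keller and Nietschmann \cite{KN}, and
Hake, Keller and Pogorzelski \cite{HKP}. The last paper proves the lattice
analogue of the identity in (ii) by regularization and spectral calculus.
Here (ii) is reduced to the well-known formula for the Marchaud derivative
of a power (see \cite{SKM}), whose proof is included.
\end{remarks}

\section*{Appendix}

\begin{proof}[Proof of the Gaussian Lemma]
Let $m_a(r)=r^{a-1}/\Gamma(a)$ for $r>0$ and $m_a(r)=0$ for $r\le0$, so that
$K_a=\int_0^\infty p_r\,m_a(r)\,dr$ and $\int_0^\infty e^{-r}m_a(r)\,dr=1$.
From $p_t*p_r=p_{t+r}$,
\begin{equation}\label{eq:shift}
p_t*K_a=\int_0^\infty p_r\,m_a(r-t)\,dr\ .
\end{equation}
Integrating against $m_s(t)\,dt$ gives (i), since
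$\int_0^r m_s(t)\,m_a(r-t)\,dt=m_{a+s}(r)$ is the beta integral.

For (ii), note that $m_a(1)-m_a(1-t)$ is $O(t)$ as $t\to0$, integrable on
$(0,1)$, and constant for $t>1$. As $0<\beta/2<1$, it is $\nu$-integrable.
The substitution $t\mapsto rt$ then shows that there are finite constants
$A$ and $\kappa$ such that for all $r>0$
\begin{align*}
\int_0^\infty\big|m_a(r)-m_a(r-t)\big|\,d\nu(t)&=A\,m_{a-\beta/2}(r)\ ,\\
\int_0^\infty\big(m_a(r)-m_a(r-t)\big)\,d\nu(t)&=\kappa\,m_{a-\beta/2}(r)\ .
\end{align*}
The first equation allows Fubini's theorem when the second is integrated in
$r$ against $e^{-r}$ or $p_r(x)$. Integration against $e^{-r}$ gives
$\kappa=\int_0^\infty(1-e^{-t})\,d\nu=1$ by \eqref{eq:nu}.
Integration of both equations against $p_r(x)$ gives (ii) by
\eqref{eq:shift}.
\end{proof}

\end{document}
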